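\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}

\title[Multi-type contact processes on percolation clusters]{Branching random walks and multi-type contact processes on the percolation clusters of any quasi-transitive graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertacchi and Zucca proved that, on the supercritical Bernoulli cluster of $\Z^d$, the strong critical parameter of the $k$-type contact process converges to that of the underlying quasi-transitive branching random walk as $k\to\infty$. We prove this on every locally finite quasi-transitive graph, for every infinite cluster of every uniformly insertion tolerant percolation. The strong parameters also converge on every infinite unimodular random network of bounded degree whose rates have a logarithmic moment, hence for every translation invariant percolation on $\Z^d$. In both settings the weak critical parameters converge when the rates are symmetric. On the Bernoulli cluster of $\Z^d$ they converge for all quasi-transitive rates. Examples show that on unimodular networks neither the logarithmic moment nor the symmetry can be omitted.
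\end{abstract}

\maketitle

\section{Introduction}

A branching random walk (BRW) describes a population whose members occupy the vertices of a graph and reproduce and die independently. If each vertex can feed at most $k$ individuals, one obtains the $k$-type contact process, which is much harder to analyse. One would like to approximate its critical parameters by those of the BRW. In an irregular habitat this is not always legitimate: a BRW can live forever in one favourable finite patch, whereas a population of bounded density must keep travelling between such patches. We show that the approximation is nevertheless correct in a wide class of random habitats.

Our graphs are connected and nonoriented, may have loops, and have degrees bounded by some $\Delta\ge2$. A BRW $(X,\mu)$ is given by rates $\mu(x,y)$, positive exactly when $x\sim y$, with $\sum_y\mu(x,y)\le K<\infty$ for all $x$. In the $\lambda$-BRW $\{\eta_t\}$ a particle at $x$ dies at rate $1$ and has a child at $y$ at rate $\lambda\mu(x,y)$. In the \emph{$k$-type contact process} $\{\eta^k_t\}$ births onto vertices holding $k$ particles are suppressed.

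Started from one particle at $x$, a process \emph{survives globally} if with positive probability it never dies out. It \emph{survives locally} if with positive probability $x$ is occupied at arbitrarily large times. The corresponding thresholds in $\lambda$ are the weak and strong critical parameters. They are written $\lambda_w,\lambda_s$ for the BRW and $\lambda_w^k,\lambda_s^k$ for the $k$-type process, and do not depend on $x$. On a subgraph we keep the rates of the retained edges, and we omit $\mu$ from the notation. Passing to a subgraph can only increase the four parameters. Moreover $\lambda_w^k$ and $\lambda_s^k$ are nonincreasing in $k$, and
\begin{equation}\label{order}
\lambda_w\le\lambda_s\le\lambda_s^k,\qquad \lambda_w\le\lambda_w^k\le\lambda_s^k .
\end{equation}
The BRW is \emph{quasi-transitive} if the group of bijections of $X$ preserving $\mu$ has finitely many orbits, and \emph{symmetric} if $\mu(x,y)=\mu(y,x)$.

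Bertacchi and Zucca \cite{BZ09} proved that $\lambda_s^k(X)\to\lambda_s(X)$ for infinite quasi-transitive BRWs, and treated $\lambda_w$ on $\Z^d$ and on homogeneous trees. Discrete-time versions are due to Zucca \cite{Zu} and, for global survival of symmetric walks on Cayley graphs, to M\"uller \cite{Mu}. The result closest to ours is \cite[Theorem 1.1]{BZ15}: if $\mu$ is quasi-transitive on $\Z^d$ and $\cC_\infty$ is the supercritical Bernoulli cluster, then a.s.
\[
\lim_k\lambda_s^k(\cC_\infty)=\lambda_s(\cC_\infty)=\lambda_s(\Z^d).
\]
The weak analogue is deduced in \cite[Theorem 1.2]{BZ15} under the hypothesis $\lambda_w(\Z^d)=\lambda_s(\Z^d)$. The proof uses Pisztora's renormalization to find a chain of large open boxes with bounded gaps. It therefore depends both on the lattice and on the law of the percolation.

Our main result removes both restrictions. A \emph{percolation} is a random set $\omega$ of edges, called open. It is \emph{uniformly insertion tolerant} if there is $\alpha>0$ such that, for every edge $e$,
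\begin{equation}\label{ins}
\Prob(e\in\omega\mid\omega\setminus\{e\})\ge\alpha\quad\text{a.s.}
\end{equation}
Bernoulli percolation and random-cluster measures are examples. No invariance is required, and there may be many infinite clusters.

\begin{teo}\label{main}
Let $(X,\mu)$ be a quasi-transitive BRW and let $\omega$ satisfy \eqref{ins}. Then a.s.\ every infinite cluster $\cC$ of $\omega$ satisfies
\[
\lim_{k\to\infty}\lambda_s^k(\cC)=\lambda_s(\cC)=\lambda_s(X).
\]
More precisely, for each $\lambda>\lambda_s(X)$ there is $k=k(X,\mu,\lambda,\alpha)$ such that a.s.\ the $k$-type contact process survives locally on every infinite cluster.
\end{teo}

Without insertion tolerance $\lambda_s(\cC)$ may exceed $\lambda_s(X)$, but stationarity is enough for the convergence. A random rooted network $(G,\mu,o)$ is \emph{unimodular} \cite{AL} if it satisfies the mass transport principle
\[
\E\sum_x\phi(G,\mu,o,x)=\E\sum_x\phi(G,\mu,x,o)
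\]
for all nonnegative measurable isomorphism invariant $\phi$. We write $\log^-u=\max(0,-\log u)$.

\begin{teo}\label{unimod}
Let $(G,\mu,o)$ be an infinite unimodular random network of bounded degree with
\begin{equation}\label{logmom}
\E\sum_{y\sim o}\log^-\mu(o,y)<\infty .
\end{equation}
Then $\lim_k\lambda_s^k(G)=\lambda_s(G)$ a.s.
\end{teo}

For a quasi-transitive BRW on $\Z^d$, this covers all infinite clusters of \emph{every} translation invariant percolation: choose the root uniformly in a period cell and condition its cluster to be infinite. Examples are uniform spanning forests, level sets of the Gaussian free field and the vacant set of random interlacements.

For the weak parameters we can drop the hypothesis $\lambda_w=\lambda_s$, and we identify its exact role.

\begin{teo}\label{weak}
\leavevmode
\begin{enumerate}
\item If $\mu$ is symmetric, then a.s.\ $\lim_k\lambda_w^k=\lambda_w$ on every infinite cluster in Theorem~\ref{main}, and on the network in Theorem~\ref{unimod}.
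\item For every quasi-transitive BRW on $\Z^d$, $d\ge2$, and every supercritical Bernoulli percolation, $\lim_k\lambda_w^k(\cC_\infty)=\lambda_w(\cC_\infty)$ a.s.
\item Let $(X,\mu)$ be quasi-transitive and consider Bernoulli percolation with parameter $p<1$. Almost surely, an infinite cluster $\cC$ has $\lambda_w(\cC)=\lambda_w(X)$ if and only if $\lambda_w(X)=\lambda_s(X)$.
\end{enumerate}
\end{teo}

Remarks~\ref{ex1} and~\ref{ex2} show that \eqref{logmom} cannot be replaced by a lower power of the logarithm, and that part (1) is false for nonsymmetric unimodular networks. We do not know whether part (2) extends to all quasi-transitive graphs.

As in \cite{BZ15}, softer forms of competition are covered too. In the \emph{restrained BRW} with nonincreasing $c:[0,\infty)\to[0,\infty)$ and scale $N$, a particle at $x$ breeds onto $y$ at rate $\mu(x,y)c(\eta(y)/N)$.

\begin{cor}\label{rbrw}
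In the setting of Theorem~\ref{main}, let $c(0+)>\lambda_s(X)$. For all large $N$, a.s.\ the restrained BRW survives locally on every infinite cluster.
\end{cor}

The new point in the proofs is that bounded gaps between favourable patches are unnecessary. It suffices that some walk, using each oriented edge at most once, meets such patches with positive frequency (Lemma~\ref{tour}). Such a walk can be found without any knowledge of the large-scale geometry of the cluster. We use a counting argument in the spirit of the pattern theorems of Kesten \cite{Ke} and Madras \cite{Ma} for Theorem~\ref{main}, and mass transport for Theorem~\ref{unimod}. The device of building a process of bounded density from independent families of bounded size comes from \cite{BZ09,BZ15}.

\section{Basic definitions and preliminaries}

Let $\mu^{(n)}$ be the $n$th power of the matrix $\mu$, let $d(\cdot,\cdot)$ be the graph distance, and let $B(x,m)$ be the ball of radius $m$, regarded as an induced subgraph. We use the following known facts, collected in \cite[Section 2 and Lemmas 3.1, 3.3]{BZ15}. First,
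\begin{gather}
\frac1{\lambda_s}=\sup_{n\ge1}\mu^{(n)}(x,x)^{1/n},\qquad
\frac1{\lambda_w}\le\liminf_n\Big(\sum_y\mu^{(n)}(x,y)\Big)^{1/n},\label{crit}\\
\E(\eta_t(y)\mid\eta_0=\delta_x)=e^{-t}\sum_n\mu^{(n)}(x,y)\frac{(\lambda t)^n}{n!},\label{mean}
\end{gather}
with equality in \eqref{crit} for quasi-transitive BRWs. Second, if $\lambda>\lambda_s$, then \eqref{mean} with $y=x$ tends to infinity, and $\lambda>\lambda_s(B(x,m))$ for large $m$.

The positive rates of a quasi-transitive BRW are bounded below. Closing a path from $x$ to $y$ by a geodesic and using \eqref{crit} therefore gives
\begin{equation}\label{offdiag}
\mu^{(n)}(x,y)\le\lambda_s^{-n}e^{Cd(x,y)} .
\end{equation}

A \emph{pruned BRW} is obtained from the $\lambda$-BRW with finitely many initial particles by suppressing births and removing particles. The rules may depend on the past and on independent coins.

\begin{lem}\label{prune}
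A pruned BRW which never has more than $k$ particles at a vertex is dominated by the $k$-type contact process with the same initial state.
\end{lem}

\begin{proof}
Match each particle of the pruned process with a distinct particle of $\eta^k$ at the same vertex, and let matched particles share their exponential clocks. Suppose the pruned process has a birth at $y$. Either this birth also succeeds in $\eta^k$, or $\eta^k(y)=k$, and then $y$ holds an unmatched particle. In both cases the matching extends.
\end{proof}

\begin{defn}
Fix $\lambda$. The \emph{$N$-family} founded at $x$ in a subgraph $H$ is the $\lambda$-BRW on $H$ started from $\delta_x$, with all births suppressed once $N$ particles, founder included, have appeared. A vertex $x$ of $G$ is \emph{$(T,N)$-fertile} if, for some finite $H\subseteq G$, this family has on average at least $10$ particles at $x$ at time $T$.
\end{defn}

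Fertility is monotone in $N$ and in $G$. If $\lambda>\lambda_s(G)$, then by monotone convergence each vertex is $(T,N)$-fertile when first $T$ and then $N$ are taken large. An $N$-family stays within distance $N$ of its founder. So Lemma~\ref{prune} applies, with $k=JN\Delta^{N+1}$, to any pruned BRW which at each time consists of $N$-families, at most $J$ of them founded at any one vertex.

We shall compare such processes with the following oriented percolation on $\N\times\N$, where $\N=\{0,1,\dots\}$. Fix $p_j,q_j\in(0,1]$. Independently for all $j$ and all times $t\in\N$, the singleton $\{j\}$ is open with probability $1-q_j$ and the pair $\{j,j+1\}$ is open with probability $p_j$. An \emph{open path} is a sequence $(z_t)_{t_0\le t\le t_1}$ such that, for each $t<t_1$, some set open at time $t$ contains both $z_t$ and $z_{t+1}$. We say that it \emph{joins} $(z_{t_0},t_0)$ to $(z_{t_1},t_1)$.

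\begin{teo}\label{column}
There is an absolute constant $C_0$ with the following property. Put $S_n=\sum_{j\le n}(1+\log(1/p_j))$. If $\sum_{j\le n}\log(1/q_j)\ge C_0S_n$ for all large $n$, then with positive probability $(0,0)$ is joined to $(0,t)$ for infinitely many $t$.
\end{teo}

Survival in one-dimensional environments of this kind is studied in \cite{BDS,Li,NV,HSST}, mostly under independence and tail assumptions which are not available to us. We give a direct proof. It is inspired by the strong disorder renormalization of the physics literature \cite{Fi,HIV}.

Set $L=100$, $A=300$ and $n_0=(40L)^2$. Replace the singleton $\{j\}$ by $\lfloor\log(1/q_j)/(2AL)\rfloor$ independent copies, each closed with probability $e^{-2AL}$. This can only reduce connection probabilities. List the copies of $\{0\}$, then $\{0,1\}$, then the copies of $\{1\}$, and so on. We call the entries \emph{letters}, and a finite set of consecutive letters an \emph{interval}.

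A path \emph{in} an interval $I$ is an open path using only letters of $I$. A \emph{crossing} of $I$ is a path in $I$, possibly of length zero, from the smallest to the largest integer covered by $I$. For real $t\ge1$ let $h_I(t)$ be the probability of a crossing within the time window $[0,t]$, and put $g_I=1/h_I-1$. By time reversal, crossings in the opposite direction have the same probability. For integer $t\ge1$ let $f_I(t)$ be the probability that no path in $I$ lasts from time $0$ to time $t$; thus $f_\emptyset=1$.

Two paths which meet or exchange order share either a space-time point or an open pair, so one can switch from either to the other. This has the following consequence.

\smallskip
\noindent\textbf{(S)} \emph{Let $z,z'$ be paths in $I$ defined throughout $[t_0,t_1]$, with $z_{t_0}\le z'_{t_0}$, and let $y$ be a crossing of $I$ within $[t_0,t_1]$. Then the start of $z$ is joined in $I$ to the end of $y$ and to the end of $z'$, and the start of $y$ is joined to the end of $z$.}
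\smallskip

Only the connection from $z$ to $z'$ when $z<z'$ throughout needs comment. Switch from $z$ to $y$ at the first time that $y\ge z$. At that time $y\le z+1\le z'$, and $y$ ends at or above $z'$, so we can then switch to $z'$. The mirror image of (S) holds as well.

We need three inequalities. Disjoint time windows are independent, so $1-h_I(t)\le(1-h_I(s))^{\lfloor t/s\rfloor}$. Bernoulli's inequality then gives
\begin{equation}\label{amp}
g_I(t)\le2(s/t)\,g_I(s),\qquad t\ge s\ge1 .
\end{equation}
Next, let $I$ be the union of adjacent nonempty intervals $I',I''$. Choose the most likely end time for a crossing of $I'$ and the most likely start time for a crossing of $I''$, and shift both to $\lfloor s\rfloor$. This gives
\begin{equation}\label{glue}
h_I(2s)\ge h_{I'}(s)h_{I''}(s)/(2s)^2 .
\end{equation}
Finally, for disjoint subintervals $I',I''$ of $I$ and integers $s,t\ge1$,
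\begin{equation}\label{merge}
f_I(t)\le t\,\big[\,2(1-h_I(s))+f_{I'}(2s)f_{I''}(2s)\big].
\end{equation}
Indeed, suppose that for each $0\le j<t$ some path in $I'$ or in $I''$ lasts through $[js,(j+2)s]$, and that $I$ is crossed in both directions within $[(j+1)s,(j+2)s]$. Then (S) links these paths into one lasting beyond time $t$.

Give a singleton the weight $-L$ and the pair $\{j,j+1\}$ the weight $L+n_0\log(1/p_j)$. Define
\[
\tau(I)=(\text{total weight of }I)-L\sqrt{|I|},\qquad
R(I)=\max_{J\subseteq I}\tau(J),\qquad D(I)=\max_{J\subseteq I}(-\tau(J)),
\]
where $J$ runs over subintervals, including $\emptyset$. By concavity of the square root,
\begin{equation}\label{super}
\tau(J)+\tau(J')\le\tau(J\cup J')+\tau(J\cap J')
\end{equation}
whenever $J\cup J'$ is an interval. Hence $\tau(I)\ge-2L|I|$, the function $D$ is subadditive over adjacent intervals, and disjoint subintervals $J_1,\dots,J_r$ of $I$ satisfy
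\begin{equation}\label{sum}
\tau(J_1)+\dots+\tau(J_r)\le\tau(I)+(r+1)D(I).
\end{equation}
If $|I|=n\ge2$, the two halves $I',I''$ of $I$, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, satisfy
\begin{equation}\label{half}
\tau(I')+\tau(I'')\le\tau(I)-L\sqrt n/3 .
\end{equation}

The next lemma bounds the difficulty of crossing an interval and the risk of dying out in it. Each bound is used to prove the other.

\begin{lem}\label{two}
For a nonempty interval $I$ put $u(I)=8D(I)+2\sqrt{|I|}$. Then
\[
\textup{(a)}\quad g_I(e^{u(I)})\le e^{\tau(I)},\qquad\qquad
\textup{(b)}\quad f_I(t)\le t\,e^{A\tau(I)}\ \text{ for all integers }t\ge1 .
\]
\end{lem}

\begin{proof}
We use induction on $n=|I|$, and write $\tau,R,D,u$ for the values at $I$.

\emph{Cutting at depth $b>0$.} Let $Q_1$ be the shortest initial segment of $I$ with $D(Q_1)\ge b$, or all of $I$ if there is none. Repeating on the remainder, we partition $I$ into $Q_1,\dots,Q_m$ with $D(Q_j)\le b+2L$. For $j<m$, minimality gives a final segment $W_j$ of $Q_j$ with $\tau(W_j)\le-b$. Put $I_j=W_{j-1}\cup Q_j$, where $W_0=\emptyset$. Then $D(I_j)\le2b+4L$. We claim that
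\begin{equation}\label{cut}
1+g_I(ns)\le2\prod_{j=1}^m\big(1+g_{I_j}(s)\big)\qquad\text{if }1\le s\le e^{Ab}/(4n).
\end{equation}
We may take $s$ to be an integer. Suppose that each $I_j$ is crossed within $[(j-1)s,js]$ and that each $W_j$, $1\le j<m$, carries a path lasting through $[(j-1)s,(j+1)s]$. Then (S) yields a crossing of $I$ within $[0,ms]$. By (b) for the shorter intervals $W_j$, the second requirement has probability at least $1-2nse^{-Ab}\ge1/2$. Harris' inequality gives \eqref{cut}.

\emph{Proof of} (a) \emph{when $n\le n_0$.} Each pair $\{j,j+1\}$ in $I$ has $n_0\log(1/p_j)\le R\le\tau+2D$, by \eqref{sum}. Crossing at full speed therefore gives $g_I(n)\le e^{\tau+2D}$. Since $e^u\ge2ne^{2D}$, the claim follows from \eqref{amp}.

\emph{Proof of} (a) \emph{when $n>n_0$ and $D\ge\sqrt n$.} Here $D\ge40L$, $e^D\ge8n$ and $u\le10D$. Cut at depth $D/5$. Then $D(I_j)\le D/2$, so $I_j\ne I$ and $u(I_j)\le u-4D$. The choice $s=e^{u-2D}$ is admissible in \eqref{cut}. By induction and \eqref{amp}, $g_{I_j}(s)\le2e^{\tau(I_j)-2D}$.

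For every $U\subseteq\{1,\dots,m\}$ we have $\sum_{j\in U}\tau(I_j)\le\tau+(|U|+1)D$. To see this, merge consecutive intervals using \eqref{super} and $\tau(W_j)\le0$, and then apply \eqref{sum}. Expanding the product in \eqref{cut}, we obtain
\[
g_I(ns)\le2e^{\tau+D}(1+2e^{-D})^n\le4e^{\tau+D}.
\]
By \eqref{amp}, $g_I(e^u)\le8ne^{\tau-D}\le e^\tau$.

\emph{Proof of} (a) \emph{when $n>n_0$ and $D<\sqrt n$.} Let $I',I''$ be the halves of $I$, and let $s=e^u/2$. Then $s\ge e^{u(I')}$, so $1/h_{I'}(s)\le1+e^{\tau(I')}\le2e^{\tau(I')+D}$, and likewise for $I''$. Since $u\le10\sqrt n$, \eqref{glue} and \eqref{half} give
\[
g_I(e^u)\le4\exp\big(2u+2D+\tau-L\sqrt n/3\big)\le4e^{\tau-11\sqrt n}\le e^\tau .
\]

\emph{Proof of} (b). A single pair has $\tau\ge0$, and for a singleton (b) is a union bound. Let $n\ge2$ and $b=\max(R,L\sqrt n/3)$, so that $e^b\ge e^{33}n$. There are disjoint proper subintervals $I',I''$, possibly empty, with
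\[
\tau(I')+\tau(I'')\le\tau-b .
\]
If $b=R$, take what remains after removing a subinterval attaining $R$. Otherwise take the halves.

Cut at depth $b$. Then $D(I_j)\le14b$, $u(I_j)\le113b$ and $\tau(I_j)\le b$. Part (a) is now known for all subintervals of $I$, including $I$. So for $s=e^{115b}$ we get $g_{I_j}(s)\le2e^{-b}$, and \eqref{cut} gives $h_I(ns)\ge1/4$. For $s_1=\lceil e^b\rceil\lfloor ns\rfloor\le e^{117b}$ it follows that
\[
1-h_I(s_1)\le(3/4)^{e^b}\le\tfrac14e^{-2ALn}\le\tfrac14e^{A\tau}.
\]
By induction, $f_{I'}(2s_1)f_{I''}(2s_1)\le4e^{234b}e^{A(\tau-b)}\le\frac12e^{A\tau}$. Now apply \eqref{merge} with $s_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{column}]
Take $C_0=2A(n_0+L+1)$, and let $\Lambda_n$ be the interval of all letters contained in $[0,n]$. Since $S_n\ge n+1$, for large $n$
\[
\tau(\Lambda_n)\le n_0S_n+L(n+1)-C_0S_n/(2A)\le-S_n .
\]
Put $s_n=\lceil e^{3S_n}\rceil$ and $t_n=s_0+\dots+s_n\le e^{5S_n}$. Lemma~\ref{two}(b) gives $f_{\Lambda_n}(t_n)\le e^{-S_n}$. Also $h_{\Lambda_{n+1}}(n+1)\ge e^{-S_n}$, so $g_{\Lambda_{n+1}}(s_n)\le2e^{-S_n}$ by \eqref{amp}.

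By Borel--Cantelli, a.s.\ for all large $n$ there is a path $z^n$ in $\Lambda_n$ lasting through $[0,t_n]$, and $\Lambda_{n+1}$ is crossed in both directions within $[t_{n-1},t_n]$. Let $P_n=(z^n_{t_{n-1}},t_{n-1})$. By (S) and its mirror image, $P_n$ is joined to $P_{n+1}$ and to a point of $\{0\}\times[t_{n-1},t_n]$, and some point of that set is joined to $P_{n+1}$. So a.s.\ some $(0,t')$ is joined to infinitely many points $(0,t)$. By stationarity in time, this has positive probability for $t'=0$.
\end{proof}

\section{Proofs and examples}

A \emph{tour} is an infinite walk $x_0,x_1,\dots$ which uses no loops and uses each oriented edge at most once. It visits each vertex at most $\Delta$ times. Put $w(x,y)=\log^-\mu(x,y)+\log^-\mu(y,x)$. Our first lemma is a deterministic criterion for local survival. At a fertile vertex, building a colony of size $2^r$ has a logarithmic cost of order $r$, while the colony then lasts for a time exponential in $2^r$.

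\begin{lem}\label{tour}
Fix $\lambda,T,N,\rho,W>0$. Suppose that $(G,\mu)$ has a tour such that, for all large $n$,
\[
\#\{i<n:x_i\text{ is $(T,N)$-fertile}\}\ge\rho n,\qquad\sum_{i<n}w(x_i,x_{i+1})\le Wn .
\]
Then the $k$-type contact process survives locally for some $k$ depending only on $\lambda,T,N,\rho,W,K,\Delta$.
\end{lem}

\begin{proof}
We may assume $N\ge6$. Fix $r\ge1$. Replace each nonfertile $x_i$ by the single \emph{station} $(x_i,1)$, and each fertile $x_i$ by the \emph{ladder} of $2r+1$ stations
\[
(x_i,1),(x_i,2),(x_i,4),\dots,(x_i,2^r),\dots,(x_i,2),(x_i,1).
\]
Number all stations consecutively as $(y_j,a_j)$, $j\in\N$. Set $q_j=\exp(-2^{r+1}/N^2)$ if $a_j=2^r$, and $q_j=1$ otherwise. Set $p_j=1-e^{-2/N^2}$ if $j$ and $j+1$ lie in the same ladder, and otherwise
\[
p_j=c_0e^{-3w(y_j,y_{j+1})},\qquad c_0=\min\{1,\ e^{-6(1+\lambda K)T}(\lambda T)^5/5!\}.
\]

We construct a pruned BRW. At each time $tT$, $t\in\N$, some stations are \emph{active}. An active station $j$ owns $3a_j$ particles at $y_j$, and there are no other particles. Initially only station $0$ is active.

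Each active station $j$ lends $a_j$ particles to each of the sets $\{j\}$, $\{j-1,j\}$ and $\{j,j+1\}$ that exist. A pair offered two loans keeps the left one, and unused particles are removed. Each lent particle founds an $N$-family which runs for time $T$. For a set contained in a ladder the families live in a subgraph witnessing fertility; otherwise they live in $G$. A set \emph{succeeds} if at time $(t+1)T$ its families contain disjoint groups of $3a_j$ particles at $y_j$, one group for each member $j$ of the set.

Given the past, different sets succeed independently. A set contained in a ladder, with a loan of size $a$, needs at most $9a$ particles. It receives a sum of $a$ independent variables with values in $[0,N]$ and mean at least $10$. By Hoeffding's inequality it fails with probability at most $e^{-2a/N^2}$.

Any other pair has a loan of one particle at a vertex $x$, and needs three particles at $x$ and three at a neighbour $y$. It succeeds if the founder has three children at $y$, the first of them then has two children at $x$, and nothing else happens. This has probability at least $c_0\mu(x,y)^3\mu(y,x)^2\ge c_0e^{-3w(x,y)}$.

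Thus the success probabilities are at least $1-q_j$ for singletons and $p_j$ for pairs. We discard some successes by independent coins, so that equality holds. The members of successful sets become the new active stations. Each keeps one of its groups, and all other particles are removed. The active stations then evolve exactly as the set of points joined to $(0,0)$ in Theorem~\ref{column}.

Suppose that station $n$ comes from $x_i$. For large $i$,
\[
\sum_{j\le n}\log(1/q_j)\ge\rho\, i\,2^{r+1}/N^2\qquad\text{and}\qquad S_n\le C\,r\,i,
\]
where $C$ depends only on $c_0,N,W$. Choose $r$ with $\rho2^{r+1}/N^2\ge C_0Cr$. Then, with positive probability, station $0$ is active infinitely often. At each time at most $3\Delta(2r+1)2^r$ running families were founded at any one vertex, so Lemma~\ref{prune} completes the proof.
\end{proof}

In a percolation cluster the tour is provided by depth-first search. Fix a vertex $o$ and an order on the edges at each vertex. Starting from $o$, move along the first open edge that leads to an unvisited vertex. If there is none, step back along the edge by which the current vertex was discovered. If the cluster of $o$ is infinite, this walk is a tour. Let $v_1=o,v_2,\dots$ be the vertices in order of discovery and let $V_n=\{v_1,\dots,v_n\}$. The first $2n$ positions of the walk include $V_n$.

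Let $E_z$ be the edge set of the ball $B(z,m)$ of $X$. Call $x$ \emph{covered} in $\omega$ if $x\in B(z,m)$ for some $z$ with $E_z\subseteq\omega$. The next lemma says that the search cannot avoid covered vertices.

\begin{lem}\label{pattern}
Assume \eqref{ins} and fix $m\ge1$. There is $\rho=\rho(\alpha,\Delta,m)>0$ such that, a.s.\ on the event that the cluster of $o$ is infinite, $V_n$ contains at least $\rho n$ covered vertices for all large $n$.
\end{lem}

\begin{proof}
Let $\beta=\beta(\Delta,m)$ bound both $|E_z|$ and $|B(z,3m)|$. Fix $1\le j\le n$. Let $U$ be the event that the cluster of $o$ has at least $n$ vertices and $V_n$ contains at most $j$ covered ones. For a set $Z$ of $j$ vertices define
\[
\omega^Z=\omega\cup\bigcup_{z\in Z}E_z,\qquad\Omega_Z=\{\omega^Z:\omega\in U,\ Z\subseteq V_n(\omega)\}.
\]
These events depend on finitely many edges. Applying \eqref{ins} to one edge at a time gives $\Prob(\omega^Z\in\Omega_Z)\le\alpha^{-\beta j}\,\Prob(\omega\in\Omega_Z)$.

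We claim that a configuration $\omega'$ belongs to at most $2^{(\Delta+1)(\beta+1)j}$ of the sets $\Omega_Z$. Let $\omega'=\omega^Z$ with $\omega\in U$ and $Z\subseteq V_n(\omega)$. A vertex covered in $\omega'$ but not in $\omega$ lies within distance $3m$ of $Z$. Hence at most $(\beta+1)j$ vertices of $V_n(\omega)$ are covered in $\omega'$. For each of them, in order of discovery, record $\Delta+1$ bits: the $\omega$-states of its edges, and whether it lies in $Z$.

A vertex not covered in $\omega'$ is not in $Z$, and its edges have the same states in $\omega$ and $\omega'$. Also, $v_{i+1}$ is determined by the states of the edges at $v_1,\dots,v_i$. So from $\omega'$ and the record, padded with zeros to full length, we can rerun the search in $\omega$ and recover $Z$. This proves the claim.

With $C=\alpha^{-\beta}2^{(\Delta+1)(\beta+1)}$ we obtain
\[
\binom nj\Prob(U)=\sum_Z\Prob(U,\ Z\subseteq V_n)\le\sum_Z\Prob(\omega^Z\in\Omega_Z)\le C^j .
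\]
Take $\rho=1/(2C)$ and $j=\lfloor\rho n\rfloor$. Since $\binom nj\ge(n/j)^j$, we get $\Prob(U)\le2^{-j}$, and Borel--Cantelli applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda>\lambda_s(X)$. There are finitely many orbits, so some $m$ has $\lambda>\lambda_s(B(z,m))$ for all $z$. For the same reason there are $T,N$ such that every vertex of every ball $B(z,m)$ is $(T,N)$-fertile in that ball. Thus covered vertices are fertile in their clusters. Moreover $w$ is bounded on the edges of $X$.

By Lemma~\ref{pattern}, a.s.\ for every $o$ in an infinite cluster the depth-first tour satisfies Lemma~\ref{tour}, with deterministic constants. Hence for a deterministic $k$, a.s.\ every infinite cluster satisfies
\[
\lambda_s(X)\le\lambda_s(\cC)\le\lambda_s^k(\cC)\le\lambda .
\]
Let $\lambda$ decrease to $\lambda_s(X)$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unimod}]
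Give the edges independent uniform labels; this preserves unimodularity. Let $F$ be the free minimal spanning forest, obtained by deleting all loops and every edge whose label is the largest on some cycle. The edge with the smallest label leaving a finite vertex set is never deleted, so all trees of $F$ are infinite.

Order the $F$-edges at each vertex cyclically by their labels. For an oriented $F$-edge put $\Theta(x,y)=(y,z)$, where $yz$ follows $yx$ in the order at $y$. Then $\Theta$ is a bijection of the oriented $F$-edges. A finite orbit would be a closed walk in a tree, so it would contain the reversal of each of its edges. It would then contain all edges at each vertex it visits, and hence a whole tree of $F$. This is impossible, so every forward orbit is a tour.

Define a finite measure on labelled networks with a distinguished oriented $F$-edge by
\[
\int\phi\,d\nu=\E\sum_{y:\,oy\in F}\phi(o,y).
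\]
Send mass $\phi(\Theta(x,y))$ from $x$ to $y$ along each oriented $F$-edge. The mass received by $o$ is $\sum_{z:\,oz\in F}\phi(o,z)$. By mass transport, $\Theta$ preserves $\nu$. Mass transport and \eqref{logmom} also give $\int w\,d\nu<\infty$.

By Birkhoff's theorem, along $\nu$-almost every orbit the averages of $w$ have a finite limit. Moreover, almost every orbit starting in a given measurable set returns to it with positive frequency. We apply this to the sets $\{o\text{ is $(T,N)$-fertile}\}$, for rational $\lambda$ and integer $T,N$. If $\lambda>\lambda_s(G)$, the root is fertile for some such $T,N$. Lemma~\ref{tour} then gives $\lambda_s^k(G)\le\lambda$ for some $k$, and \eqref{order} concludes the proof.
\end{proof}

For the weak parameters it remains to study $\lambda_w<\lambda<\lambda_s$, where no vertex is fertile. With symmetric rates we use a Lyapunov function that does not feel the bound $k$. It is a kind of capacity, in the spirit of the energy estimates of Lyons \cite{Ly}.

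\begin{lem}\label{energy}
If $(G,\mu)$ is symmetric and $\lambda_w<\lambda<\lambda_s$, then the $k$-type contact process survives globally for large $k$.
\end{lem}

\begin{proof}
Fix $\lambda_0\in(\lambda_w,\lambda)$, and let $v(x)\in(0,1]$ be the survival probability of the $\lambda_0$-BRW started at $x$. Conditioning on the children of the first particle gives $1-v=1/(1+\lambda_0\mu v)$, so $v\le\lambda_0\mu v$. Put $\varrho=\lambda/\lambda_s$, and choose $\gamma>0$ with $1+\gamma\le\lambda/\lambda_0$ and $(1+\gamma)\varrho<1$. Scaling down the rows of $\lambda\mu$, we obtain a matrix $0\le M\le\lambda\mu$ with $Mv=(1+\gamma)v$. By symmetry and \eqref{crit}, $\mu^{(n)}(x,y)^2\le\mu^{(2n)}(x,x)\le\lambda_s^{-2n}$. Hence $M^n(x,y)\le\varrho^n$.

For finitely supported row vectors define the positive semidefinite form
\[
Q(a,a')=\sum_{n\ge0}\sum_z(aM^n)(z)\,(a'M^n)(z)\,v(z).
\]
With $\kappa=1/(1-(1+\gamma)\varrho)$ we have $v(x)\le Q(\delta_x,\delta_x)\le\kappa v(x)$. Also $Q(aM,aM)\le Q(a,a)$, so $Q(a,aM)\le Q(a,a)$ by Cauchy--Schwarz. For $k\ge\kappa$ and a finite configuration $\eta$ let
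\[
\Phi(\eta)=\max_{0\le a\le\eta}\Big(\langle a,v\rangle-\frac{Q(a,a)}{2k}\Big),
\]
where $a$ is real valued. Then $\Phi$ is nondecreasing, $\Phi(0)=0$ and $\Phi(\delta_x)>0$.

Let $a$ be a maximizer, and let $\psi(y)=v(y)-Q(a,\delta_y)/k$ be the gradient there. If $a(y)>0$, then $0\le\psi(y)\le v(y)(1-a(y)/k)$. So every maximizer has $a\le k$, and $\Phi(\eta+\delta_y)=\Phi(\eta)$ whenever $\eta(y)=k$. On functions of $\Phi$, the generator $\mathcal L$ of the $k$-type process therefore acts as that of the BRW.

Put $b(x)=a(x)/\eta(x)\le1$ at occupied vertices. After a birth from $x$ onto $y$ we test with $a+b(x)\delta_y$, and after a death at $x$ with $a-b(x)\delta_x$. This shows that the birth increases $\Phi$ by at least $\max(0,s_{xy})$ and the death decreases it by at most $s_x$, where
\[
s_{xy}=b(x)\Big(\psi(y)-\frac{\kappa v(y)}{2k}\Big)\le b(x)v(y),\qquad
s_x=b(x)\Big(\psi(x)+\frac{\kappa v(x)}{2k}\Big)\in[0,2b(x)v(x)].
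\]
The birth has rate at least $\eta(x)M(x,y)$, and the death has rate $\eta(x)$. Using $e^s\le1+s+s^2$ for $|s|\le1$, we get for $0<\theta\le1/2$
\[
e^{\theta\Phi}\mathcal Le^{-\theta\Phi}\le-\theta\langle aM-a,\psi\rangle+\Big(\frac{\theta\kappa(2+\gamma)}{2k}+\theta^2(5+\gamma)\Big)\langle a,v\rangle .
\]
Here
\[
\langle aM-a,\psi\rangle=\gamma\langle a,v\rangle+\big(Q(a,a)-Q(a,aM)\big)/k\ge\gamma\langle a,v\rangle .
\]
So for small $\theta$ and large $k$, the process $e^{-\theta\Phi(\eta^k_t)}$ is a bounded supermartingale. The extinction probability from $\delta_x$ is then at most $e^{-\theta\Phi(\delta_x)}<1$.
\end{proof}

With a drift, the population survives by moving. The next lemma finds a route in $\cC_\infty$ along which it multiplies at every stage. The subadditive argument follows the usual construction of Lyapunov exponents; see \cite{Ze}. We write $\mu_\omega$ for $\mu$ restricted to the open edges. A quasi-transitive $\mu$ on $\Z^d$ is invariant under a sublattice $q\Z^d$, because translations have finite index in the automorphism group of $\Z^d$. By ergodicity, the critical parameters of $\cC_\infty$ are therefore a.s.\ constant.

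\begin{lem}\label{route}
In the setting of Theorem~\ref{weak}(2), let $\lambda_w(\cC_\infty)<\lambda<\lambda_s(\Z^d)$. With positive probability there are distinct $y_0,y_1,\ldots\in\cC_\infty$ and a bounded sequence of integers $l_i\ge1$ with the following property. The $\lambda$-BRW on $\cC_\infty$ started from $\delta_{y_i}$ has mean at least $4$ at $y_{i+1}$, both at time $l_i$ and at time $l_i+1$.
\end{lem}

\begin{proof}
Let $x^*$ be the point of $\cC_\infty$ closest to $x$ in the $\ell^1$ norm $|\cdot|$, with ties broken in a translation invariant way. Let $d^*(x,y)$ be the distance from $x^*$ to $y^*$ in $\cC_\infty$. By \cite[Section 2.3]{GM}, which builds on \cite{AP}, there are $c,C>0$ with
\begin{equation}\label{chem}
\Prob(d^*(x,y)>t)\le Ce^{-ct}\qquad\text{for all }t\ge C|x-y| .
\end{equation}
Define
\[
m(x,y)=\sup_{l\ge0}\lambda^l\mu_\omega^{(l)}(x,y),\qquad a(x,y)=-\log m(x^*,y^*).
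\]
Then $a(x,z)\le a(x,y)+a(y,z)$. Moreover $|a|\le Cd^*$: one bound comes from a geodesic in $\cC_\infty$, the other from \eqref{offdiag}. By Kingman's theorem, for each $u\in q\Z^d$ the ratio $a(0,nu)/n$ converges a.s.\ and in $L^1$ to a finite constant $\gamma(u)$. The function $\gamma$ is subadditive.

Suppose that $\gamma\ge0$ on $q\Z^d$. Fix an integer $J$, and let $n=Jr$ with $r\to\infty$. Each $y$ with $|y|\le2n$ is within distance $qdr$ of a point $ru$, where $u\in q\Z^d$ and $|u|\le2J+qd$. By \eqref{chem} and a union bound, with probability tending to $1$ all such $y$ satisfy
\[
a(0,y)\ge a(0,ru)-a(y,ru)\ge-C'r,
\]
where $C'$ does not depend on $J$. So with probability tending to $1$,
\[
\sum_y\lambda^n\mu_\omega^{(n)}(0^*,y)\le(4n+1)^de^{C'n/J}.
\]
For large $J$ this contradicts \eqref{crit}, since $\lambda>\lambda_w(\cC_\infty)$.

Hence $\gamma(u_1)<0$ for some $u_1$. Take $u'\in q\Z^d$ not parallel to $u_1$. By subadditivity, $u_2=ju_1+u'$ also has $\gamma(u_2)<0$ when $j$ is large. Fix $\varepsilon>0$ with $\gamma(u_1),\gamma(u_2)<-\varepsilon$.

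Given $n$, let $x^\circ$ be the vertex closest to $x$ among those in $B(x,n/3)$ whose cluster reaches distance $n$ from them, with ties broken as before. The probability that $x^\circ$ exists and equals $x^*$ does not depend on $x$ and tends to $1$. Call $z\in\N^2$ \emph{good} if, for $x=n(z_1u_1+z_2u_2)$ and $i=1,2$, the points $x^\circ$ and $(x+nu_i)^\circ$ exist and
\[
m\big(x^\circ,(x+nu_i)^\circ\big)\ge e^{\varepsilon n}.
\]
The probability of being good tends to $1$. By \eqref{offdiag} and $\lambda<\lambda_s(\Z^d)$, only lengths $l\le C''n$ matter in this condition. So the field of good sites has a finite range of dependence, uniformly in $n$. By \cite{LSS} it dominates Bernoulli site percolation with a parameter tending to $1$.

For large $n$ there is therefore, with positive probability, an infinite oriented path of good sites. The associated points $y_i=x^\circ$ are distinct and lie in one cluster, which must be $\cC_\infty$. They satisfy $\lambda^{l_i}\mu_\omega^{(l_i)}(y_i,y_{i+1})\ge e^{\varepsilon n}$ for some $1\le l_i\le C''n$. Finally, $e^{-t}t^l/l!\ge1/(10\sqrt l)$ for $t\in\{l,l+1\}$, so \eqref{mean} gives the claim when $n$ is large.
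\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
In (1) and (2), if $\lambda_w=\lambda_s$ on the random graph, the claim follows from \eqref{order} and Theorems~\ref{main} and~\ref{unimod}. So in these parts we assume $\lambda_w<\lambda_s$ there and fix $\lambda$ between them. It suffices to show that $\lambda_w^k\le\lambda$ for some $k$.

(1) This is Lemma~\ref{energy}.

(2) By Theorem~\ref{main}, $\lambda<\lambda_s(\Z^d)$, so we may take $y_i,l_i$ from Lemma~\ref{route}. Let $\bar l=\max_i l_i$. The total progeny of a particle up to time $\bar l+1$ is dominated by a Yule process of rate $\lambda K$. Hence there is $N$, independent of $i$, for which the means in Lemma~\ref{route} remain at least $3$ for $N$-families.

Fix an integer $\ell$. We build a pruned BRW in which an active site $(i,j)\in\N^2$ owns $2\ell$ particles at $y_i$ at time $l_0+\dots+l_{i-1}+j$. The site $(0,0)$ is active. At an active site, $\ell$ particles found $N$-families which run for time $l_i$ and try to supply $(i+1,j)$. The other $\ell$ found families which run for time $l_i+1$ and try to supply $(i+1,j+1)$. A site becomes active if one of the attempts aimed at it delivers $2\ell$ particles. All surplus particles are removed when an attempt ends.

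By Hoeffding's inequality, attempts fail independently with probability at most $e^{-2\ell/N^2}$. For large $\ell$ the active sites dominate a supercritical oriented bond percolation cluster, so the pruned BRW survives with positive probability. At each time at most $2\ell(\bar l+2)$ running families were founded at any one vertex. By Lemma~\ref{prune}, $\lim_k\lambda_w^k(\cC_\infty)\le\lambda$ with positive probability, and hence a.s.

(3) If $\lambda_w(X)=\lambda_s(X)$, use $\lambda_w(X)\le\lambda_w(\cC)\le\lambda_s(\cC)=\lambda_s(X)$. Now let $\lambda_w(X)<\lambda_s(X)$. A path from $o$ to $y$ is open with probability at most $p^{d(o,y)}$. Splitting according to whether $d(o,y)\le\varepsilon n$ and using \eqref{offdiag}, we get
\[
\E\sum_y\mu_\omega^{(n)}(o,y)\le\Delta^{\varepsilon n+1}e^{C\varepsilon n}\lambda_s(X)^{-n}+p^{\varepsilon n}\sum_y\mu^{(n)}(o,y).
\]
Since equality holds in \eqref{crit} for $X$, for small $\varepsilon$ the $n$th root of the right side has lower limit less than $1/\lambda_w(X)$. By Markov's inequality and Borel--Cantelli along a subsequence, the same holds a.s.\ for $\sum_y\mu_\omega^{(n)}(o,y)$. By \eqref{crit}, the cluster of every $o$ then has $\lambda_w>\lambda_w(X)$.
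\end{proof}

\begin{proof}[Proof of Corollary~\ref{rbrw}]
We argue as in \cite{BZ15}. Take $\lambda\in(\lambda_s(X),c(0+))$, and $k$ as in Theorem~\ref{main}. For large $N$ we have $c(i/N)\ge\lambda$ for all $i<k$. The restrained BRW then dominates the $k$-type contact process.
\end{proof}

We end with the two examples announced in the introduction. Both have independent identically distributed rates on $\Z$, so they are unimodular.

\begin{rem}\label{ex1}
Let $\mu(x,x+1)=\mu(x+1,x)=e^{-Y_x}$, where $\Prob(Y_x>u)=1/u$ for $u\ge1$. All moments of $\log^-\mu$ of order less than $1$ are finite. We show that $\lambda_w^k=\lambda_s^k=\infty$ for every $k$, although $\lambda_s<\infty$.

For each $J$, the second Borel--Cantelli lemma gives infinitely many powers $n$ of $2$ such that both $[n,2n]$ and $[-2n,-n]$ contain an edge with rate at most $e^{-Jn}$. While confined between these edges, the $k$-type process dies out in each unit of time with probability at least $e^{-Cn}$, where $C=C(k,\lambda)$. It escapes at rate at most $2k\lambda e^{-Jn}$. Its survival probability from $\delta_0$ is thus at most $2k\lambda e^{(C-J)n}$, which tends to $0$ for $J>C$.
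\end{rem}

\begin{rem}\label{ex2}
Let $\mu(x,x+1)=e^{-Y_x}$ and $\mu(x+1,x)=1/1600$, where $\Prob(Y_x>u)=u^{-2}$ for $u\ge1$. Then \eqref{logmom} holds. The births to the right form a branching process in random environment, with geometric offspring of mean $\lambda e^{-Y_x}$. By \cite{SW} it survives when $\log\lambda>\E Y_0=2$. So $\lambda_w\le e^2$.

Now take $\lambda=10$ and start the $k$-type process from $\delta_0$. Then $Z_t=\sum_x40^{-x}\eta^k_t(x)$ is a supermartingale with $\E Z_t\le e^{-t/2}$. Hence for $n\ge1$
\[
\int_0^\infty\E\eta^k_t(n)\,dt\le\int_0^\infty\min(k,40^ne^{-t/2})\,dt\le Ckn .
\]
The process therefore reaches $n+1$ with probability at most $10Ckne^{-Y_n}$. For almost every environment this has lower limit $0$. So the process a.s.\ stays in some half-line $(-\infty,n]$, and since $Z_t\to0$ it dies out. Thus $\lambda_w^k\ge10>\lambda_w$ for every $k$.
\end{rem}

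\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons (2007). Processes on unimodular random networks. \emph{Electron. J. Probab.} \textbf{12} 1454--1508.

\bibitem{AP} P.~Antal and A.~Pisztora (1996). On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} \textbf{24} 1036--1048.

\bibitem{BZ09} D.~Bertacchi and F.~Zucca (2009). Approximating critical parameters of branching random walks. \emph{J. Appl. Probab.} \textbf{46} 463--478.

\bibitem{BZ15} D.~Bertacchi and F.~Zucca (2015). Branching random walks and multi-type contact-processes on the percolation cluster of $\Z^d$. \emph{Ann. Appl. Probab.} \textbf{25} 1993--2012.

\bibitem{BDS} M.~Bramson, R.~Durrett and R.~H.~Schonmann (1991). The contact process in a random environment. \emph{Ann. Probab.} \textbf{19} 960--983.

\bibitem{Fi} D.~S.~Fisher (1995). Critical behavior of random transverse-field Ising spin chains. \emph{Phys. Rev. B} \textbf{51} 6411--6461.

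\bibitem{GM} O.~Garet and R.~Marchand (2010). Moderate deviations for the chemical distance in Bernoulli percolation. \emph{ALEA} \textbf{7} 171--191. Section numbers refer to arXiv:0907.0697.

\bibitem{HSST} M.~Hil\'ario, M.~S\'a, R.~Sanchis and A.~Teixeira (2023). A new proof for percolation phase transition on stretched lattices. arXiv:2311.14644.

\bibitem{HIV} J.~Hooyberghs, F.~Igl\'oi and C.~Vanderzande (2003). Strong disorder fixed point in absorbing-state phase transitions. \emph{Phys. Rev. Lett.} \textbf{90} 100601.

\bibitem{Ke} H.~Kesten (1963). On the number of self-avoiding walks. \emph{J. Math. Phys.} \textbf{4} 960--969.

\bibitem{Li} T.~M.~Liggett (1992). The survival of one-dimensional contact processes in random environments. \emph{Ann. Probab.} \textbf{20} 696--723.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey (1997). Domination by product measures. \emph{Ann. Probab.} \textbf{25} 71--95.

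\bibitem{Ly} R.~Lyons (1992). Random walks, capacity and percolation on trees. \emph{Ann. Probab.} \textbf{20} 2043--2088.

\bibitem{Ma} N.~Madras (1999). A pattern theorem for lattice clusters. \emph{Ann. Comb.} \textbf{3} 357--384.

\bibitem{Mu} S.~M\"uller (2015). Interacting growth processes and invariant percolation. \emph{Ann. Appl. Probab.} \textbf{25} 268--286.

\bibitem{NV} C.~M.~Newman and S.~B.~Volchan (1996). Persistent survival of one-dimensional contact processes in random environments. \emph{Ann. Probab.} \textbf{24} 411--421.

\bibitem{SW} W.~L.~Smith and W.~E.~Wilkinson (1969). On branching processes in random environments. \emph{Ann. Math. Statist.} \textbf{40} 814--827.

\bibitem{Ze} M.~P.~W.~Zerner (1998). Directional decay of the Green's function for a random nonnegative potential on $\Z^d$. \emph{Ann. Appl. Probab.} \textbf{8} 246--280.

\bibitem{Zu} F.~Zucca (2011). Survival, extinction and approximation of discrete-time branching random walks. \emph{J. Stat. Phys.} \textbf{142} 726--753.

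\end{thebibliography}

\end{document}
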